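# The Feigin tetrahedron from a product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Rupel's theorem on the Feigin tetrahedron. The earlier proofs, by Rupel and by Fu, rest on Green's theorem for Hall algebras and on quantum binomial expansions. We replace both by one product rule, which holds in the dual Hall algebra, the quantum shuffle algebra and the quantum polynomial algebra. In the Hall algebra it follows by counting lines in a random extension.

## 1. Introduction

Half of a quantum group maps to three well-known algebras: the dual Hall–Ringel algebra $\mathcal H^*$ of a valued quiver [Ri, G], the quantum shuffle algebra $g^*$ [Ro], and, by Feigin's homomorphism, a quantum polynomial algebra $P_{\mathbf i}$. Berenstein and Rupel [BR] extended Feigin's homomorphism to $\mathcal H^*$. The main theorem of Rupel [Ru] completes these maps to a commuting tetrahedron, by means of a bialgebra homomorphism $\Omega:\mathcal H^*\to g^*$ and an algebra homomorphism $\overline\Psi_{\mathbf i}:g^*\to P_{\mathbf i}$.

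**Previous proofs.** Rupel derives identities between flag counts from Green's theorem [G], which says that the Hall coproduct is multiplicative. He then compares sums over shuffles.

The simplest proof I know of is due to Fu [F, §3]. He identifies $\Omega$ with the transpose of the map from the free algebra to the Hall algebra, and treats $\overline\Psi_{\mathbf i}$ by a quantum binomial expansion. This removes much of the calculation, but the multiplicativity of $\Omega$ still comes entirely from Green's theorem. That theorem is usually proved by a long homological count (see [S, §1.5]). Other proofs use modified or derived Hall algebras [LP, Z], or sheaves [FLX, FLW]. For ordinary quivers, Shen, Xiao and Xu [SXX] recently obtained the Berenstein–Rupel edge from Lusztig's restriction formula for mixed complexes.

**What is new.** We prove the whole theorem without Green's theorem or any other quoted result. The proof, in §§3–4, uses no Ext groups, no sheaves and no quantum binomial coefficients. Green's theorem is replaced by a two-case count of lines (Lemma 2). After that, the same induction shows that $\Omega$ and $\overline\Psi_{\mathbf i}$ are multiplicative. The Berenstein–Rupel homomorphism comes out as a corollary, and oriented cycles are allowed.

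**Credit for the ingredients.** Lemma 1 is a form of Riedtmann's formula [Rie]. The shear in Lemma 2 is an elementary relative of the vector bundle in [L1, Lemma 4.4]. Twisted derivations are standard [L2, §1.2], and [Zh] studies them on sheaves. Rupel deduces their product rule on $\mathcal H^*$ from Green's theorem, and notes after proving his theorem that $\Omega$ intertwines them. We reverse this order. The induction imitates the familiar proof, by differentiation, of Ree's shuffle relation for iterated integrals [Re].

The appendix is not used in the proof. It verifies the classical facts presupposed by the wording of the theorem, namely the bialgebra axioms and the Serre relations. We do not treat the separate results of [Ru, §8] on KLR algebras.

## 2. Definitions and statement

We keep Rupel's normalizations. Let $q$ be a prime power and $v=\sqrt q$. Scalars are complex, and all powers of $v$ are positive reals.

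### Valued quivers

Let $Q$ be a quiver without loops, with vertex set $I$ and finitely many arrows at each vertex. Fix positive integers $d_i$ for $i\in I$. Put $K_i=\mathbb F_{q^{d_i}}$, and put $K_h=\mathbb F_{q^{\gcd(d_j,d_k)}}$ for an arrow $h:j\to k$.

A *representation* $V$ consists of $K_i$-spaces $V_i$, of finite total dimension, and $K_h$-linear maps $V_h:V_j\to V_k$. Its dimension vector is $\sum_i(\dim_{K_i}V_i)\alpha_i$. Let $S_i$ be the representation of dimension vector $\alpha_i$. Set
$$H(U,W)=\bigoplus_{i}\operatorname{Hom}_{K_i}(U_i,W_i),\qquad Z(U,W)=\bigoplus_{h:j\to k}\operatorname{Hom}_{K_h}(U_j,W_k).$$
The Euler form is the bilinear form on dimension vectors given by
$$q^{\langle U,W\rangle}=\#H(U,W)\,/\,\#Z(U,W).$$
In particular $\langle\alpha_i,\alpha_i\rangle=d_i$. Inside a bilinear form, a representation stands for its dimension vector and a homogeneous element stands for its degree. Put
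$$(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle,\qquad \{\alpha,\beta\}=\tfrac12\langle\alpha,\beta\rangle-\tfrac12\langle\beta,\alpha\rangle,$$
so that
$$\langle\alpha,\beta\rangle-\{\alpha,\beta\}=\tfrac12(\alpha,\beta).\tag{1}$$
Finally, let $[n]_i=(v^{d_in}-v^{-d_in})/(v^{d_i}-v^{-d_i})$ and $[n]_i^!=[1]_i\cdots[n]_i$.

### The three algebras

**The dual Hall–Ringel algebra** $\mathcal H^*$ has a basis $[V]$ indexed by isomorphism classes and graded by dimension vector. (Our $[V]$ is Rupel's rescaled element $[V]^*$.) Let $F^V_{UW}$ count the subrepresentations $R\subset V$ with $R\cong W$ and $V/R\cong U$. Let $\operatorname{aut}V=\#\operatorname{Aut}V$. The product and coproduct are
$$[U][W]=v^{\langle U,W\rangle+\frac12(U,W)}\sum_{[V]}\frac{\operatorname{aut}U\,\operatorname{aut}W}{\operatorname{aut}V}\,F^V_{UW}\,[V],\tag{2}$$
$$\Delta[V]=\sum_{R\subset V}v^{\{V/R,\,R\}}\,[V/R]\otimes[R].\tag{3}$$

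**The quantum shuffle algebra** $g^*$ has as basis the words $\mathbf j=(j_1,\dots,j_r)$ in $I$, where $\mathbf j$ has degree $\sum_k\alpha_{j_k}$. The product $xy$ of two words is the weighted sum of their shuffles. Each pair consisting of a letter $j$ of $x$ and a letter $k$ of $y$ contributes a factor to the weight. This factor is $v^{\frac12(\alpha_j,\alpha_k)}$ if $j$ is placed after $k$, and $v^{-\frac12(\alpha_j,\alpha_k)}$ otherwise. The coproduct cuts a word in two:
$$\Delta\mathbf j=\sum_{\mathbf j=(\mathbf j',\mathbf j'')}v^{\frac12(\mathbf j',\mathbf j'')}\,\mathbf j'\otimes\mathbf j''.$$

In both algebras the counit is the projection to degree $0$. Tensor squares are multiplied by the twisted rule $(x\otimes y)(x'\otimes y')=v^{(y,x')}xx'\otimes yy'$.

**The quantum polynomial algebra** $P_{\mathbf i}$ of a word $\mathbf i=(i_1,\dots,i_m)$ has generators $t_k$ of degree $\alpha_{i_k}$, with $t_lt_k=v^{(\alpha_{i_k},\alpha_{i_l})}t_kt_l$ for $k<l$. It has the basis
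$$t^{\mathbf a}=v^{\frac12\sum_{k<l}a_ka_l(\alpha_{i_k},\alpha_{i_l})}\,t_1^{a_1}\cdots t_m^{a_m}\qquad(\mathbf a\in\mathbb Z_{\ge0}^m),$$
in which
$$t^{\mathbf a}t^{\mathbf b}=v^{\omega(\mathbf a,\mathbf b)}t^{\mathbf a+\mathbf b},\qquad \omega(\mathbf a,\mathbf b)=\tfrac12\sum_{k<l}(\alpha_{i_k},\alpha_{i_l})(a_lb_k-a_kb_l).$$

### The maps

Let $F_{\mathbf j}(V)$ count the chains $V=V^0\supset\dots\supset V^r=0$ with $V^{k-1}/V^k\cong S_{j_k}$. These are the composition series *of type* $\mathbf j$. Let $F_{\mathbf i,\mathbf a}(V)$ count the chains $V=V^0\supset\dots\supset V^m=0$ with $V^{k-1}/V^k\cong S_{i_k}^{\oplus a_k}$. Write $\mathbf i^{\mathbf a}$ for the word obtained from $\mathbf i$ by repeating $i_k$ exactly $a_k$ times. Define degree-preserving linear maps by
$$\Omega[V]=\sum_{\mathbf j}v^{-\sum_{k<l}\langle\alpha_{j_l},\alpha_{j_k}\rangle}F_{\mathbf j}(V)\,\mathbf j,$$
$$\overline\Psi_{\mathbf i}(\mathbf j)=\sum_{\mathbf a:\ \mathbf i^{\mathbf a}=\mathbf j}\frac{t^{\mathbf a}}{[a_1]^!_{i_1}\cdots[a_m]^!_{i_m}},\qquad \widetilde\Psi_{\mathbf i}[V]=\sum_{\mathbf a}v^{-\sum_{k<l}a_ka_l\langle\alpha_{i_l},\alpha_{i_k}\rangle}F_{\mathbf i,\mathbf a}(V)\,t^{\mathbf a}.$$

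The fourth vertex of the tetrahedron is the quantum group $\mathcal A$. It has generators $x_i$, subject to the quantum Serre relations for the Cartan matrix $a_{ij}=(\alpha_i,\alpha_j)/d_i$. Its three classical homomorphisms are given by
$$\iota(x_j)=[S_j],\qquad\kappa(x_j)=(j),\qquad\Psi_{\mathbf i}(x_j)=\sum_{k:\,i_k=j}t_k.$$

**Theorem** (Rupel [Ru, §§6.1 and 7]). *For every word $\mathbf i$:*

* **(a)** *$\Omega:\mathcal H^*\to g^*$ is a homomorphism of twisted bialgebras.*
* **(b)** *$\overline\Psi_{\mathbf i}:g^*\to P_{\mathbf i}$ is a homomorphism of algebras.*
* **(c)** *$\widetilde\Psi_{\mathbf i}=\overline\Psi_{\mathbf i}\,\Omega$. In particular, $\widetilde\Psi_{\mathbf i}$ is a homomorphism of algebras.*
* **(d)** *The other three faces commute: $\Omega\iota=\kappa$ and $\overline\Psi_{\mathbf i}\kappa=\Psi_{\mathbf i}=\widetilde\Psi_{\mathbf i}\iota$.*

Part (b) involves no representations. It holds with the same proof over $\mathbb Q(v^{1/2})$, with $v$ an indeterminate.

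## 3. The product rule

Fix $i\in I$. Call a linear operator $\partial$ of degree $-\alpha_i$ an *$i$-derivation* if, for homogeneous $x$ and $y$,
$$\partial(xy)=v^{\frac12(\alpha_i,y)}\,(\partial x)\,y+v^{-\frac12(\alpha_i,x)}\,x\,(\partial y).\tag{$*$}$$
We exhibit one in each of the three algebras.

### Words

On $g^*$, let $\partial_i$ delete the last letter of a word ending in $i$, and kill all other words. The last letter of a shuffle of $x$ and $y$ either comes from $x$ and follows all of $y$, or comes from $y$ and follows all of $x$. This is $(*)$.

### Polynomials

On $P_{\mathbf i}$ with $i_m=i$, put $Dt^{\mathbf a}=[a_m]_i\,t^{\mathbf a-\mathbf e}$, where $\mathbf e=(0,\dots,0,1)$. This is zero if $a_m=0$. The form $\omega$ is skew-symmetric, and $\omega(\mathbf e,\mathbf b)=\frac12(\alpha_i,t^{\mathbf b})-d_ib_m$. So for $x=t^{\mathbf a}$ and $y=t^{\mathbf b}$, after cancelling $v^{\omega(\mathbf a,\mathbf b)}$, the rule $(*)$ reads
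$$[a_m+b_m]_i=v^{d_ib_m}[a_m]_i+v^{-d_ia_m}[b_m]_i.$$
This is immediate from the definition of $[n]_i$.

### Representations

For $z\in Z(U,W)$, let $E_z$ be the representation on the spaces $U_j\oplus W_j$ in which an arrow $h$ acts by
$$(u,w)\mapsto(U_hu,\ z_hu+W_hw).$$
Let $A(U,W)\in\mathcal H^*$ be the average of $[E_z]$ over all $z\in Z(U,W)$.

**Lemma 1.** $[U][W]=v^{-\{U,W\}}A(U,W)$.

*Proof.* An element $z$ together with an isomorphism $E_z\to V$ is the same as an exact sequence $0\to W\to V\to U\to0$ together with a linear splitting at each vertex. There are $\operatorname{aut}U\cdot\operatorname{aut}W\cdot F^V_{UW}$ such sequences, and each has $\#H(U,W)$ splittings. Hence
$$\frac{\operatorname{aut}U\,\operatorname{aut}W}{\operatorname{aut}V}F^V_{UW}=\frac{\#\{z:E_z\cong V\}}{\#H(U,W)}=v^{-2\langle U,W\rangle}\,\frac{\#\{z:E_z\cong V\}}{\#Z(U,W)}.$$
Substitute this in (2) and use (1). ∎

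In the sums below, $L$ runs over subrepresentations isomorphic to $S_i$. These are the $K_i$-lines at vertex $i$ that are killed by all arrows leaving $i$. Put $\rho[V]=\sum_{L\subset V}[V/L]$.

**Lemma 2.** $\displaystyle \rho A(U,W)=q^{\langle\alpha_i,W\rangle}\sum_{L\subset U}A(U/L,W)+\sum_{L\subset W}A(U,W/L).$

*Proof.* All the $E_z$ have the same space $U_i\oplus W_i$ at vertex $i$. We fix a line in this space and average its contribution over $z$.

*Lines inside $W_i$.* Such a line $L$ is killed in $E_z$ exactly when it is killed in $W$. In that case $E_z/L=E_{\bar z}$, where the image $\bar z$ of $z$ is uniformly distributed in $Z(U,W/L)$. These lines give the second sum.

*Other lines.* Any other line projects onto a line $L\subset U_i$, and is the graph of one of the $\#H(S_i,W)$ linear maps $L\to W_i$. Extend this map to some $\phi\in H(U,W)$. The shear $(u,w)\mapsto(u,w+\phi u)$ carries $L$ to the graph. It is an isomorphism $E_z\to E_{z+b}$, where $b_h=\phi_kU_h-W_h\phi_j$ for $h:j\to k$. Since $b$ does not depend on $z$, the graph has the same average contribution as $L$ itself.

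Now $L$ is killed in $E_z$ exactly when it is killed in $U$ and $z$ vanishes on $L$. These $z$ form the subspace $Z(U/L,W)$, of index $\#Z(S_i,W)$. For such $z$, the quotient $E_z/L$ is the corresponding extension of $U/L$ by $W$. So the lines over a subrepresentation $L\subset U$ contribute in total
$$\frac{\#H(S_i,W)}{\#Z(S_i,W)}\,A(U/L,W)=q^{\langle\alpha_i,W\rangle}A(U/L,W).\qquad∎$$

Define $\partial_i$ on $\mathcal H^*$ by
$$\partial_i[V]=\sum_{L\subset V}v^{-\langle\alpha_i,V/L\rangle}[V/L].$$
With $c=d_i-\langle\alpha_i,U\rangle-\langle\alpha_i,W\rangle-\{U,W\}$, Lemma 1 gives
$$\begin{aligned}\partial_i([U][W])&=v^{c}\,\rho A(U,W),\\ (\partial_i[U])\,[W]&=v^{c+\langle\alpha_i,W\rangle+\{\alpha_i,W\}}\sum_{L\subset U}A(U/L,W),\\ [U]\,(\partial_i[W])&=v^{c+\langle\alpha_i,U\rangle-\{\alpha_i,U\}}\sum_{L\subset W}A(U,W/L).\end{aligned}$$
By (1), Lemma 2 says exactly that $\partial_i$ satisfies $(*)$.

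## 4. Proof of the theorem

Let $f$ be a degree-preserving linear map between two of our algebras, with $f(1)=1$. Put $\Gamma(x,y)=f(xy)-f(x)f(y)$. If $\partial'f=f\partial$ for $i$-derivations $\partial$ and $\partial'$, then $(*)$ gives
$$\partial'\,\Gamma(x,y)=v^{\frac12(\alpha_i,y)}\,\Gamma(\partial x,y)+v^{-\frac12(\alpha_i,x)}\,\Gamma(x,\partial y).$$
In (a) and (b) we prove $\Gamma(x,y)=0$ by induction on the total degree of $x$ and $y$. The case of degree $0$ is trivial. In the inductive step the right side above vanishes, so we may assume
$$\partial'\,\Gamma(x,y)=0.\tag{4}$$

**(a)** A composition series of $V$ of type $(\mathbf j,i)$ is a subrepresentation $L\cong S_i$ together with a composition series of $V/L$ of type $\mathbf j$. The last letter contributes $-\langle\alpha_i,V/L\rangle$ to the exponent in $\Omega[V]$. Hence $\partial_i\Omega=\Omega\partial_i$ for every $i$.

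Take $f=\Omega$. By (4), $\Gamma(x,y)$ is a combination of nonempty words that is killed by every $\partial_i$. It is therefore zero, and $\Omega$ is multiplicative.

Similarly, a composition series of $V$ with one marked term $R$ is a subrepresentation $R$ together with composition series of $V/R$ and of $R$. This matches the terms of $\Delta\Omega[V]$ with those of $(\Omega\otimes\Omega)\Delta[V]$. Pairs of letters on the same side of the cut have the same weight in both. The remaining exponent is $-\langle R,V/R\rangle+\frac12(V/R,R)$ in the first and $\{V/R,R\}$ in the second. These are equal by (1). The unit and counit are plainly preserved.

**(b)** Take $f=\overline\Psi_{\mathbf i}$, and use an outer induction on $m$. For $m=0$, the map $f$ is the projection to degree $0$, which is multiplicative.

Let $m\ge1$. The operator $D$ kills the terms of $f(\mathbf j)$ with $a_m=0$. In the other terms it replaces $a_m$ by $a_m-1$, in both the monomial and the factorial. Hence $Df=f\partial_{i_m}$. By (4), $\Gamma(x,y)$ does not involve $t_m$, so it is unchanged when we set $t_m=0$. But this substitution is an algebra homomorphism that turns $f$ into $\overline\Psi_{(i_1,\dots,i_{m-1})}$, which is multiplicative by induction. So $\Gamma(x,y)=0$.

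**(c)** This step is as in [Ru]. The number of complete flags in $K_i^a$ is
$$\prod_{n=1}^a\bigl(1+q^{d_i}+\dots+q^{d_i(n-1)}\bigr)=v^{d_ia(a-1)/2}\,[a]_i^!.$$
Each composition series of type $\mathbf j=\mathbf i^{\mathbf a}$ refines exactly one chain counted by $F_{\mathbf i,\mathbf a}(V)$. With $s=\sum_kd_{i_k}a_k(a_k-1)/2$, we therefore have
$$F_{\mathbf j}(V)=v^{s}\,F_{\mathbf i,\mathbf a}(V)\prod_k[a_k]^!_{i_k}.$$
Separating pairs of letters within one block from pairs in different blocks gives
$$\sum_{k<l}\langle\alpha_{j_l},\alpha_{j_k}\rangle=s+\sum_{k<l}a_ka_l\langle\alpha_{i_l},\alpha_{i_k}\rangle.$$
So $t^{\mathbf a}$ has the same coefficient in $\overline\Psi_{\mathbf i}\Omega[V]$ and in $\widetilde\Psi_{\mathbf i}[V]$.

**(d)** All the maps are now algebra homomorphisms, so it suffices to check generators. We have $\Omega[S_j]=(j)$ and $\overline\Psi_{\mathbf i}((j))=\sum_{k:\,i_k=j}t_k$. ∎

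## Appendix. The classical background

The wording of the theorem presupposes that $\mathcal H^*$ and $g^*$ are twisted bialgebras and that $\iota$, $\kappa$ and $\Psi_{\mathbf i}$ exist. The tools of §3 give these facts too. The classical injectivity of $\iota$ and $\kappa$ plays no role in the theorem and is not reproved.

### A. The bialgebra axioms

In $g^*$, both bracketings of a triple product give the weighted sum of the shuffles of three words. In $\mathcal H^*$, by Lemma 1, both give the same multiple of the average over all block triangular representations with the three given diagonal blocks. Both iterated coproducts sum, with the same weights, over double cuts of a word or over chains $R'\subset R\subset V$.

A cut shuffle of words $x,y$ consists of cuts $x=(x_1,x_2)$ and $y=(y_1,y_2)$, a shuffle of $x_1,y_1$, and a shuffle of $x_2,y_2$. The weights in $\Delta(xy)$ and $\Delta x\,\Delta y$ agree because, for the degrees,
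$$\tfrac12(x_1+y_1,x_2+y_2)+\tfrac12(x_2,y_1)-\tfrac12(x_1,y_2)=\tfrac12(x_1,x_2)+\tfrac12(y_1,y_2)+(x_2,y_1).$$

The corresponding statement for $\mathcal H^*$ is Green's theorem. To prove it, repeat Lemma 2 with an arbitrary family $R$ of subspaces $R_j\subset U_j\oplus W_j$ in place of a line. Let $U''$ be the projection of $R$ to $U$, let $W''=R\cap W$, and put $U'=U/U''$ and $W'=W/W''$.

The families with given $U''$ and $W''$ correspond to graphs of elements of $H(U'',W')$. Each is a shear of $U''\oplus W''$, so all have the same average contribution. The family $U''\oplus W''$ is a subrepresentation of $E_z$ exactly when $U''$ and $W''$ are subrepresentations and the block $U''\to W'$ of $z$ vanishes. That block vanishes with probability $1/\#Z(U'',W')$. Given this, the induced blocks $U'\to W'$ and $U''\to W''$ are independent and uniform. Thus the average of $\sum_{R\subset E_z}[E_z/R]\otimes[R]$ is
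$$\sum_{U''\subset U,\ W''\subset W}q^{\langle U'',W'\rangle}\,A(U',W')\otimes A(U'',W'').$$
By (3) and Lemma 1, this says that $\Delta([U][W])=\Delta[U]\,\Delta[W]$. Indeed, (1) and bilinearity give
$$\begin{aligned}&-\{U,W\}+\{U'+W',U''+W''\}+2\langle U'',W'\rangle\\&\qquad=\{U',U''\}+\{W',W''\}+(U'',W')-\{U',W'\}-\{U'',W''\}.\end{aligned}$$

### B. The Serre relations

We use the standard derivation argument, together with positivity as in [G]. Write $s_k=[S_k]$, so that $\partial_ks_l=\delta_{kl}$. Fix $i\ne j$ and let $N=1-a_{ij}$. Define
$$y_0=s_j,\qquad y_{n+1}=v^{-c_n}s_iy_n-v^{c_n}y_ns_i,\qquad c_n=\tfrac12(\alpha_i,y_n)=d_i\bigl(n-\tfrac{N-1}2\bigr).$$
For commuting $X$ and $Y$, Gauss's binomial formula states that
$$\prod_{n=0}^{N-1}(v^{-c_n}X-v^{c_n}Y)=\sum_{r=0}^N(-1)^r\frac{[N]_i^!}{[r]_i^!\,[N-r]_i^!}X^{N-r}Y^r.$$
Take $X$ and $Y$ to be left and right multiplication by $s_i$. Then the Serre relation is the equation $y_N=0$.

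By $(*)$ and induction, $\partial_ky_n=0$ for $k\neq j$, and
$$\partial_jy_n=\prod_{p=0}^{n-1}\bigl(v^{-d_i(p+a_{ij})}-v^{d_i(p+a_{ij})}\bigr)\,s_i^n.$$
So every $\partial_k$ kills $y_N$.

Give the real span of the $[V]$ the inner product $B$ for which they are orthogonal and $B([V],[V])=\operatorname{aut}V$. By (2), for homogeneous $x$ and $y$, the number $B(xs_k,y)$ equals $B(x,\partial_ky)$ times a factor depending only on $k$ and the degrees. Since $y_N$ is a sum of elements of the form $xs_k$, we get $B(y_N,y_N)=0$, and hence $y_N=0$.

Thus $\iota$ exists. By (a) and (b), so do $\kappa=\Omega\iota$ and $\Psi_{\mathbf i}=\overline\Psi_{\mathbf i}\kappa$. The last two also exist for indeterminate $v$, since a Laurent polynomial in $v^{1/2}$ that vanishes for every prime power $q$ is zero.
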